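\documentclass[11pt,a4paper]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsthm,booktabs,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sfA}{\mathsf A}
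\newcommand{\bD}{\mathbf D}
\newcommand{\rS}{\mathrm S}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Duality of multiplicative Hitchin fibrations]{A short proof of Langlands duality for multiplicative Hitchin fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gallego's theorem that certain pairs of (twisted) multiplicative Hitchin fibrations have dual Beilinson $1$-motives as generic fibres. One argument covers the three cases: (1) a simply-laced group and its Langlands dual; (2) a diagram automorphism and the dual of its fixed group; (3) two outer automorphisms of $\SL_{2\ell+1}$. We do not assume the duality theorem of Donagi and Pantev. The duality is read off from a presentation of the fibres by divisors on the cameral curve. The theory of regular centralizers and Steinberg sections on monoids is replaced by the computation of one stabilizer on the boundary and an identity between $2\times2$ matrices.
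\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative Hitchin fibrations}
Fix a smooth connected complex projective curve $C$ of genus $g_C$. A \emph{multiplicative Higgs bundle} on $C$ is a principal bundle with a group-valued Higgs field that has prescribed poles. These objects were introduced by Hurtubise and Markman \cite{HM}. Frenkel and Ng\^o \cite{FN} proposed to encode the poles by a reductive monoid, and this approach was developed by Bouthier, Chi and Wang \cite{Bouthier,Chi,Wang}. Evaluating the conjugation-invariant functions on the Higgs field gives the \emph{multiplicative Hitchin fibration} $h:\cM\to\cA$. If conjugation is replaced by the action $g*m=gm\theta(g)^{-1}$, for an automorphism $\theta$, the fibration is called \emph{twisted}. The definitions are recalled in section \ref{sec:construction}.

The base has the form $\cA=\bigoplus_i H^0(C,L_i)$, for line bundles $L_i$ determined by the pole data. Let $\cA^\sharp\subset\cA$ be the set of points whose discriminant has only simple zeros, none of them at a pole. It is open and dense as soon as $\deg L_i\geq 2g_C$ for all $i$ (Lemma \ref{lem:ample}). The ampleness condition of \cite{Gallego} implies this inequality.

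\subsection{Langlands duality}
The usual Hitchin fibrations of two Langlands dual groups have dual generic fibres \cite{HT,DP,CZ}. Motivated by a conjecture of Elliott and Pestun \cite{EP}, Gallego \cite{Gallego} found the multiplicative counterpart of this fact.

We call two fibrations with the same base \emph{dual} if the following holds for every $a\in\cA^\sharp(\C)$. The two fibres over $a$ are non-empty torsors under Beilinson $1$-motives $\cP_a$ and $\check\cP_a$, and there is an isomorphism
\[
\rS_a:\bD(\cP_a)\longrightarrow\check\cP_a
\]
which is compatible with the self-duality of the Jacobian of the cameral curve, as in the square \eqref{eq:square}. In particular, the fibres are isomorphic to dual Beilinson $1$-motives, and the Fourier--Mukai transform identifies their derived categories. The following are Theorems 1.1--1.3 of \cite{Gallego}. We prove them in sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three}.

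\begin{thm}\label{thm:one}
The untwisted fibrations associated with a simply-laced semisimple group and with its Langlands dual, both acting on their common simply-connected cover, are dual.
\end{thm}

\begin{thm}\label{thm:two}
Let $G$ be a simply-laced, simply-connected semisimple group with no factor of type $\sfA_{2n}$, let $\theta$ be a diagram automorphism and put $H=G^\theta$. The twisted fibration associated with $(G,\theta)$ is dual to the untwisted fibration associated with the action of $H^\vee$ on the coinvariant group $G_\theta$.
\end{thm}

\begin{thm}\label{thm:three}
Let $G=\SL_{2\ell+1}$, let $\theta$ be its diagram involution and let $\vartheta$ be its standard automorphism of order $4$. The twisted fibrations associated with $(G,\theta)$ and $(G,\vartheta)$ are dual.
\end{thm}

We do not discuss the version in families over $\cA^\sharp$, which appears in \cite{Gallego} as a corollary.

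\subsection{Strategy of the proofs}
The proof in \cite{Gallego}, which is the only one we know, has two halves. We replace both.

The first half identifies a fibre with the stack of torsors under a commutative group scheme $J\to C$. In \cite{Gallego} this rests on regular centralizers, Grothendieck--Springer resolutions and equivariant Steinberg sections for monoids \cite{Chi,Wang}. It also needs their twisted versions, with a case-by-case analysis, from an unpublished manuscript of Wang. We use none of these. Away from the discriminant, it is enough to compute the stabilizer of one point of the monoid that lies on all the boundary divisors (Proposition \ref{prop:rs}). At a simple zero of the discriminant, a Luna slice reduces the problem to one matrix identity, which is the same for all groups and automorphisms (Proposition \ref{prop:fibre}).

The second half is the theorem of Donagi and Pantev \cite{DP}, with a modification for $\SL_{2\ell+1}$. Its proofs in \cite{DP,CZ} and \cite[Appendix B]{Gallego} compute and compare inertia groups, component groups and abelian varieties separately. The last comparison is the hard one, and uses either Hodge theory and Poincar\'e duality or Tate modules. We compute none of the three. We show instead that $J$-torsors are generated by divisors $\lambda y$, where $y$ is a point of the cameral curve and $\lambda$ is a cocharacter. The relations are linear equivalence and
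\[
w(\lambda y)=\lambda y,\qquad \alpha^\vee y=0\quad\text{if $y$ is ramified with coroot $\alpha^\vee$}.
\]
Dually, these relations impose on a map $f$ from the cameral curve to the dual torus the conditions that $f$ be equivariant and that $\alpha^\vee(f(y))=1$. This is the definition of the dual group scheme $\check J$.

\subsection{Relation with earlier work}
The statements, and the plan of comparing two group schemes on one cameral curve, are Gallego's. The group $J$ and the description of its torsors as equivariant bundles are due to Donagi and Gaitsgory \cite{DG}. Our map $\rS$ is the Abel--Jacobi construction of \cite{DP,CZ}; our contribution is the proof that it is invertible. The use of Tsen's theorem to uniformize torsors is standard, and Lemma \ref{lem:div}(3) is a variant of Kottwitz's description of the loop group of a torus by coinvariants \cite[Section 7]{Kottwitz}. Dhillon, Fedorov and Pantev \cite{DFP} recently proved a local duality for regular centralizers, using Contou-Carr\`ere symbols and descriptions by invariants and coinvariants in rank one. They suggest in their Remark 1.4 that it might yield the global theorem. We do not use their results.

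The conclusion of Proposition \ref{prop:rs} is known from the work of Chi and Wang (see \cite[Sections 3 and 4]{Gallego}). Our proof of it uses an argument of Igusa \cite{Igusa}. That transversality forces the Higgs field to be regular is familiar from \cite[Section 4.7]{Ngo}.

\subsection{Contents of the paper}
Section \ref{sec:abelian} proves the abelian duality and involves only tori. Section \ref{sec:invariant} contains the invariant theory. In section \ref{sec:fibrations} we describe the fibres and deduce the three theorems.

\section{Abelian duality and cameral covers}\label{sec:abelian}

\subsection{Recollections on Picard stacks}
We work over $\C$. Torsors and cohomology are taken in the \'etale topology. The dual $\bD(\cP)=\underline{\Hom}(\cP,B\Gm)$ of a Picard stack $\cP$ classifies multiplicative line bundles on $\cP$. We say that $\cP$ is a \emph{Beilinson $1$-motive} if its inertia group is of multiplicative type and its coarse space is an extension of a finitely generated abelian group by an abelian variety. We use three general facts.

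\begin{itemize}
\item[(P1)] The functor $\bD$ is an involution on Beilinson $1$-motives, and the associated Fourier--Mukai transforms are equivalences \cite{Arinkin}, \cite[Appendix A]{CZ}.
\item[(P2)] (Self-duality of the Jacobian; see \cite[Appendix A]{CZ}.) Let $\tilde C$ be a smooth projective curve and $A$ a torus. Then $\bD(\Bun_{A/\tilde C})\cong\Bun_{A^\vee/\tilde C}$. The $A^\vee$-torsor attached to $\cN$ has as fibre at $y$ the set of families of non-zero vectors $e(\lambda y)\in\cN_{\cO(\lambda y)}$ that depend multiplicatively on $\lambda\in X_*(A)$.
\item[(P3)] For a smooth affine group scheme $J\to C$, the stack $\Bun_{J/C}$ is a smooth quasi-separated algebraic stack \cite[Proposition 1]{Heinloth}.
\end{itemize}

A homomorphism of Beilinson $1$-motives which is an equivalence on $\C$-points is an isomorphism. Indeed, on inertia groups and on coarse spaces it induces bijective homomorphisms of smooth complex group schemes.

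\subsection{Marked covers}
Let $W$ be a finite group acting on a torus $A$. Let $\pi:\tilde C\to C$ be a ramified $W$-cover, with $\tilde C$ smooth and projective but possibly disconnected.

\begin{defn}
A \emph{marking} of $\pi$ assigns to each ramification point $y$ a pair $(\alpha_y,\alpha_y^\vee)\in X^*(A)\times X_*(A)$, defined up to a common sign and depending $W$-equivariantly on $y$. We require that $\langle\alpha_y,\alpha_y^\vee\rangle=2$ and that the stabilizer of $y$ be $\{1,s_y\}$, where
\[
s_y\lambda=\lambda-\langle\alpha_y,\lambda\rangle\alpha_y^\vee\qquad(\lambda\in X_*(A)).
\]
The \emph{dual} marked cover is the same cover with the torus $A^\vee$ and the pairs $(\alpha_y^\vee,\alpha_y)$.
\end{defn}

Consider the Weil restriction $\Pi=\pi_*(\tilde C\times A)$. The sections of $\Pi^W$ are the equivariant maps $f$ to $A$, and these satisfy $\alpha_y(f(y))=\pm1$. Let $J\subset\Pi^W$ be the open subgroup defined by
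\[
\alpha_y(f(y))=1\quad\text{for every ramification point }y.
\]
It is obtained from the smooth affine $C$-group $\Pi^W$ by deleting components of finitely many fibres, so it is also smooth and affine. Put
\[
\cP=\Bun_{J/C},\qquad \cB=\Bun_{\Pi/C}=\Bun_{A/\tilde C}.
\]
The dual marked cover gives $\check J$, $\check\cP$ and $\check\cB$.

The inclusion $J\subset\Pi$ induces $\iota:\cP\to\cB$. In the other direction there is the norm, $\Nm(f)(y)=\prod_{w}w^{-1}f(wy)$. At a ramification point, $\alpha_y$ kills the product of the factors indexed by $w$ and $ws_y$. Hence the norm maps $\Pi$ to $J$ and induces $\Nm:\cB\to\cP$.

\subsection{Divisors}
A \emph{divisor} will be a finite sum $D=\sum\lambda_yy$ with $y\in\tilde C$ and $\lambda_y\in X_*(A)$. The group $W$ acts on both the points and the coefficients. The $J$-torsor $[D]=\Nm\cO(D)$ has a canonical rational section $1_D$.

\begin{lemma}\label{lem:div}
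\leavevmode
\begin{enumerate}
\item We have $H^2(C,J)=0$, and every $J$-torsor on $C$ is isomorphic to some $[D]$.
\item For $E\in\cB(\C)$, every rational section of $\Nm E$ is the norm of a rational section of $E$.
\item The section $1_D$ is regular on all of $C$ if and only if $D$ lies in the group generated by the divisors $w(\lambda y)-\lambda y$ and, for ramified $y$, the divisors $\alpha_y^\vee y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\C(C)$. For $x\in C$, let $\cO_x$ be the henselian local ring and $K_x$ its fraction field. By Tsen's theorem $K$ and $K_x$ have cohomological dimension at most $1$, so tori over them have no higher cohomology \cite[II.3]{Serre}. The generic fibres of $J$ and of $\ker(\Nm)$ are tori, because the norm is geometrically the multiplication map $A^{|W|}\to A$. Therefore $\Nm:\Pi\to J$ is onto on $K$-points and on $K_x$-points. This gives (2).

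Let $j:\Spec K\to C$ be the generic point. By the same vanishing, $j_*J_K$ has no higher cohomology. The quotient $j_*J_K/J$ is the direct sum of the skyscraper sheaves $J(K_x)/J(\cO_x)$. Thus $H^2(C,J)=0$, and $\bigoplus_xJ(K_x)/J(\cO_x)$ maps onto $H^1(C,J)$. The group of divisors is $\bigoplus_x\Pi(K_x)/\Pi(\cO_x)$, so (1) follows from the surjectivity of the local norms.

For (3), note that $\Nm\circ w=\Nm$. Using the generators of the first kind, we may therefore assume that $D$ has a single term $\lambda y$ over each $x$. If $y$ is unramified, then $1_D$ is regular at $x$ exactly when $\lambda=0$. Otherwise choose a uniformizer $\tau$ at $y$ with $s_y\tau=-\tau$. Near $y$,
\[
\Nm(\tau^\lambda)=\tau^{\lambda}(-\tau)^{s_y\lambda}=\tau^{\lambda+s_y\lambda}(-1)^{s_y\lambda}.
\]
This lies in $J(\cO_x)$ if and only if $\lambda+s_y\lambda=0$ and $\langle\alpha_y,\lambda\rangle$ is even. The first condition reads $2\lambda=\langle\alpha_y,\lambda\rangle\alpha_y^\vee$. The two together therefore say that $\lambda\in\Z\alpha_y^\vee$.
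\end{proof}

\begin{corol}\label{cor:motive}
The morphism $\Nm:\cB\to\cP$ is smooth and surjective, and $\cP$ is a Beilinson $1$-motive.
\end{corol}

\begin{proof}
Surjectivity is Lemma \ref{lem:div}(1). The norm $\Lie\Pi\to\Lie J=(\Lie\Pi)^W$ is split surjective. It is thus onto on the tangent spaces $H^1(C,-)$ of the two smooth stacks, so $\Nm$ is smooth.

The inertia group of $\cP$ is a closed subgroup of the torus $\Map(\tilde C,A)$. Rigidifying along it gives the coarse space $|\cP|$, a quasi-separated group algebraic space over $\C$ and hence a group scheme. The image of $\Jac(\tilde C)\otimes X_*(A)$ in $|\cP|$ is an abelian variety, and the quotient by it is a quotient of the finitely generated group $\pi_0(\cB)$. This quotient is countable, so it has dimension $0$.
\end{proof}

\subsection{Abelian duality}

\begin{thm}\label{thm:abelian}
For every marked cover there is an isomorphism $\rS:\bD(\cP)\to\check\cP$ such that the following square commutes:
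\begin{equation}\label{eq:square}
\begin{tikzcd}
\bD(\cB)\ar{r}{\sim}\ar{d}[swap]{\bD(\iota)}&\check\cB\ar{d}{\Nm}\\
\bD(\cP)\ar{r}{\rS}&\check\cP.
\end{tikzcd}
\end{equation}
\end{thm}

\begin{proof}
\emph{Construction.} Let $\cL$ be a point of $\bD(\cP)$ with values in a scheme $Y$. Let $\tilde E$ be the $A^\vee$-torsor on $\tilde C\times Y$ attached to $\Nm^*\cL$ by (P2). A section $e$ of $\tilde E$ consists of non-zero vectors $e(\lambda y)\in\cL_{[\lambda y]}$, multiplicative in $\lambda$.

Since $\Nm\circ w=\Nm$, there are isomorphisms $[\lambda y]\cong[w(\lambda y)]$ that depend algebraically on $y$. They are characterized by the fact that they match the canonical rational sections. Hence they compose correctly and lift the action of $W$ to $\tilde E$. For ramified $y$, the canonical section trivializes $[\alpha_y^\vee y]$, and with it the corresponding fibre of $\cL$. We define $\rS(\cL)\subset\pi_*\tilde E$ as the sheaf on $C\times Y$ of sections satisfying
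\begin{equation}\label{eq:conditions}
e(w(\lambda y))=e(\lambda y)\ \text{ for all }w,\lambda,y,\qquad e(\alpha_y^\vee y)=1\ \text{ for ramified }y.
\end{equation}
By the definition of $\check J$, it acts simply transitively on such sections wherever they exist.

Local existence is clear away from the branch points. Let $y$ be ramified, and work on the strict henselization of $\tilde C\times Y$ at a point of $\{y\}\times Y$. The character $\alpha_y^\vee:A^\vee\to\Gm$ is smooth and surjective, so there is a section $e$ with $e(\alpha_y^\vee y)=1$. Since $\lambda-s_y\lambda\in\Z\alpha_y^\vee$, multiplicativity gives $e(s_y(\lambda y))=e(\lambda y)$ for all $\lambda$. Thus $s_y(e)=fe$, where $f=1$ along $\{y\}\times Y$ and $f\cdot s_y(f)=1$. There is a unique square root $f^{1/2}$ equal to $1$ along $\{y\}\times Y$, and by uniqueness $s_y(f^{1/2})=f^{-1/2}$. So $f^{1/2}e$ is fixed by $s_y$, and its $W$-translates form a section of $\rS(\cL)$.

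Therefore $\rS(\cL)$ is a $\check J$-torsor. The construction commutes with base change and tensor products, so it defines a homomorphism $\rS$.

\emph{The square.} Let $\cN\in\bD(\cB)(Y)$ correspond to $E\in\check\cB(Y)$. We have $\iota[\lambda y]=\cO(\sum_ww(\lambda y))$. A local section $e$ of $\pi_*E$ therefore gives vectors
\[
e'(\lambda y)=\prod_{w\in W}e(w(\lambda y))\in(\iota^*\cN)_{[\lambda y]}.
\]
These satisfy the first condition in \eqref{eq:conditions}. They satisfy the second because the factors for $w$ and $ws_y$ cancel. Moreover $(fe)'=\Nm(f)e'$. Hence $e\mapsto e'$ induces an isomorphism $\Nm E\cong\rS(\iota^*\cN)$, natural in $E$ and compatible with tensor products. This proves \eqref{eq:square}. By Corollary \ref{cor:motive} for the dual cover, it follows that $\rS$ is essentially surjective on $\C$-points.

\emph{Full faithfulness.} Let $\cL\in\bD(\cP)(\C)$. It suffices to show that each global section $e$ of $\rS(\cL)$ comes from a unique multiplicative trivialization of $\cL$. By (P2), $e$ is a multiplicative trivialization of $\Nm^*\cL$. On the kernel $\cK$ of $\Nm:\cB\to\cP$ this line bundle is canonically trivial, so $e$ restricts to a character $\cK\to\Gm$. As $\Nm$ is smooth and surjective, $e$ descends to $\cP$ if this character is trivial, and it then descends uniquely. As $\cK$ is smooth, triviality can be tested on $\C$-points.

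A $\C$-point of $\cK$ is a torsor $E$ with a global section of $\Nm E$. By Lemma \ref{lem:div}(2) it is isomorphic to $(\cO(D),1_D)$ for some $D$ such that $1_D$ is regular. The conditions \eqref{eq:conditions} say exactly that the character is $1$ on the generators listed in Lemma \ref{lem:div}(3). So it is trivial.

Thus $\rS$ is an equivalence on $\C$-points. Its source and target are Beilinson $1$-motives by Corollary \ref{cor:motive} and (P1), so it is an isomorphism.
\end{proof}

\section{Twisted invariant theory}\label{sec:invariant}

\subsection{Folding}
Let $G$ be a simply-connected semisimple group with a pinning. Write $T\subset B$ for the torus and the Borel subgroup, $\Phi$ for the roots, $\gamma_1,\dots,\gamma_r$ for the simple roots and $\omega_1,\dots,\omega_r$ for the fundamental weights. Let $\theta$ be a diagram automorphism, possibly trivial, and let $\Gamma$ be a central subgroup of $G$ fixed pointwise by $\theta$. The action $g*m=gm\theta(g)^{-1}$ factors through $\bar G=G/\Gamma$. As usual, we write $G\theta$ for $G$ with this action.

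Since $\theta$ permutes a basis of $X^*(T)$, the group $T^\theta$ is a torus. It contains regular elements, so its centralizer is $T$. We put
\[
A=T^\theta/\Gamma,\qquad T_\theta=T/(1-\theta)T.
\]
Let $W$ be the fixed subgroup of $\theta$ in the Weyl group of $G$, and let $N\subset N_G(T)$ be its preimage. Every element of $W$ has a lift fixed by $\theta$.

We recall the standard facts on folding; see \cite{Steinberg68,Mohrdieck,XZ}. For a $\theta$-orbit $\xi\subset\Phi$ put
\[
\beta_\xi=\sum_{\gamma\in\xi}\gamma\in X^*(T_\theta),\qquad \alpha_\xi=\gamma|_{T^\theta}\in X^*(A)\quad(\gamma\in\xi),
\]
and let $\alpha_\xi^\vee=2(\alpha_\xi,-)/(\alpha_\xi,\alpha_\xi)$, where we use the Killing form on $\Lie T^\theta$. The automorphism $\theta^{|\xi|}$ acts on $\fg_\xi=\bigoplus_{\gamma\in\xi}\fg_\gamma$ by a sign $\varepsilon_\xi$. This sign is $-1$ exactly when $\beta_\xi=\beta_{\xi'}$ for an orbit $\xi'$ of twice the size, which happens only in factors of type $\sfA_{2n}$. Each such pair contributes the root $2\beta_\xi$, and each remaining orbit the root $\beta_\xi$, to a reduced root system $\Phi_\theta$ with Weyl group $W$.

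The \emph{coinvariant group} $G_\theta$ is the simply-connected group with roots $\Phi_\theta$. Its maximal torus is $T_\theta$, and its fundamental weights $\varpi_1,\dots,\varpi_\ell$ are the sums over the $\theta$-orbits of the $\omega_j$. If $\lambda$ is dominant and fixed by $\theta$, let $\theta$ act on the irreducible $G$-module $V_\lambda$ so as to fix the highest weight vector. Jantzen's formula \cite{Jantzen} says that $t\mapsto\tr(t\theta|V_\lambda)$ is the irreducible character of $G_\theta$ with highest weight $\lambda$, evaluated at the image of $t$ in $T_\theta$.

\subsection{The Vinberg monoid and its cameral cover}
Write $(z,g)$ for the points of $G_+=(T\times G)/Z_G$, where the centre $Z_G$ is embedded antidiagonally, and let $Z\cong T$ be the first factor. Put $b_j(z,g)=z^{\gamma_j}$ and $\rho_\lambda(z,g)=z^\lambda g\in\End V_\lambda$. The \emph{Vinberg monoid} $M=\Env(G)$ has coordinate ring
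\[
\C[M]=\bigoplus_{\lambda\text{ dominant}}\C[b_1,\dots,b_r]\otimes(\text{matrix coefficients of }\rho_\lambda)\subset\C[G_+].
\]
It is normal, its unit group $G_+$ is the locus $b_1\cdots b_r\neq0$, and $b:M\to\bbA^r$ is flat with integral fibres \cite{Vinberg}. The group $G$ acts on $M$ by $*$, and this action commutes with multiplication by $Z$. Let $\chi:M\to\fc=M\theta\git G$ be the quotient.

Let $\bar T\subset M$ be the closure of the maximal torus of $G_+$. Restricting matrix coefficients, we see that $\C[\bar T]$ has the $\C[b]$-basis
\[
e_\mu=z^{\mu^+}t^\mu\qquad(\mu\in X^*(T)),
\]
where $\mu^+$ is the dominant conjugate of $\mu$. The group $N$ acts on $\bar T$ by $*$. The coordinate ring of $\tilde\fc=\bar T\git T$ has the $\C[b]$-basis $\{e_\mu:\mu\in X^*(T_\theta)\}$, which is permuted by $W$. We include the proof of the following known statement \cite{Mohrdieck,XZ}.

\begin{lemma}\label{lem:chevalley}
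Restriction to $\bar T$ identifies $\fc$ with $\tilde\fc/W$. This is an affine space with coordinates $b_1,\dots,b_r$ and $\chi_i=z^{\varpi_i}\tr(g\theta|V_{\varpi_i})$, for $1\leq i\leq\ell$.
\end{lemma}

\begin{proof}
By Schur's lemma, the functions $z^\lambda\tr(g\theta|V_\lambda)$, for $\lambda=\sum n_i\varpi_i$ dominant, form a $\C[b]$-basis of $\C[\fc]$. By Jantzen's formula, such a function restricts to the $W$-orbit sum of $e_\lambda$ plus a $\C[b]$-combination of lower orbit sums. The same holds for $\prod\chi_i^{n_i}$. So both families restrict to bases of $\C[\tilde\fc]^W$.
\end{proof}

We call $\tilde\fc\to\fc$ the \emph{cameral cover}. Over $b=(1,\dots,1)$ it is the map $T_\theta\to\fc_1=G\theta\git G$. Put $\varpi=\sum\varpi_i=\sum\omega_j$ and $\delta=\sum_{w\in W}\mathrm{sgn}(w)e_{w\varpi}$, where the sign is that of the Weyl group of $G_\theta$. By the Weyl denominator formula, the \emph{discriminant} $\Disc=\delta^2\in\C[\fc]$ satisfies
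\begin{equation}\label{eq:disc}
\pm\Disc=z^{2\varpi}\prod_{\beta\in\Phi_\theta}(1-t^\beta)=z^{2\varpi}\prod_\xi(1-\varepsilon_\xi t^{\beta_\xi}).
\end{equation}
The torus $T_\theta$ acts on $\tilde\fc$ by translation. If $\partial$ denotes the derivative along this action, Steinberg's Jacobian formula for $G_\theta$ \cite[Section 8]{Steinberg65}, multiplied by $z^\varpi$, reads
\begin{equation}\label{eq:jacobian}
\partial\chi_1\wedge\dots\wedge\partial\chi_\ell=\delta\cdot\varpi_1\wedge\dots\wedge\varpi_\ell.
\end{equation}

\subsection{Stabilizers in the group}
For $t\in T$ let $G_t=\{g\in G:g*t=t\}$ and $\bar G_t=G_t/\Gamma$. These groups act on $G_t$ by ordinary conjugation.

\begin{lemma}\label{lem:slice}
The group $G_t$ is connected and reductive, with maximal torus $T^\theta$. Its roots and coroots are the pairs $(\alpha_\xi,\alpha_\xi^\vee)$ such that $t^{\beta_\xi}=\varepsilon_\xi$. On a neighbourhood of the class of $1$, the map $G_t\git G_t\to\fc_1$ induced by $k\mapsto kt$ is \'etale, and $[G_t/\bar G_t]$ is the pullback of $[G\theta/\bar G]$.
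\end{lemma}

\begin{proof}
The element $t\theta\in G\rtimes\langle\theta\rangle$ is semisimple. So its $G$-class is closed \cite[Theorem 9.2]{Borel}, and its centralizer $G_t$ in the simply-connected group $G$ is connected and reductive \cite[Theorem 8.1]{Steinberg68}. The element $t\theta$ permutes the root spaces in $\fg_\xi$ cyclically, and its $|\xi|$-th power acts on them by $\varepsilon_\xi t^{\beta_\xi}$. It therefore fixes a line in $\fg_\xi$, of non-zero weight $\alpha_\xi$, if this scalar is $1$, and nothing otherwise. This gives the torus and the roots. The coroots are determined by the invariance of the Killing form.

Luna's fundamental lemma \cite[II.2]{Luna} says the following. Suppose that a $G$-map of smooth affine varieties is \'etale along a closed orbit and maps it injectively onto a closed orbit. Then, over a neighbourhood of this orbit in the quotient, the map of quotients is \'etale and the given map is its base change. Apply this to $G\times^{G_t}G_t\to G\theta$, $(g,k)\mapsto g*(kt)$, and the orbit of $(1,1)$. The map is \'etale there because $\fg=\Lie G_t\oplus(1-\Ad_{t\theta})\fg$. Now divide by $\bar G$.
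\end{proof}

\subsection{The regular semisimple locus}
A superscript $\circ$ denotes the open set where $\Disc\neq0$. It includes points of the boundary of $M$. Indeed, for a strictly dominant cocharacter $\nu$, consider
\[
m_0=\lim_{u\to0}(\nu(u),\nu(u)^{-1})\in\bar T.
\]
Then $b(m_0)=0$, and $\rho_\lambda(m_0)$ is the projector onto the highest weight line. The value $e_\mu(m_0)$ is $1$ for dominant $\mu$ and $0$ otherwise, so $\delta(m_0)=1$.

\begin{prop}\label{prop:rs}
The map $\bar T^\circ\to\fc^\circ$ is an $N/T^\theta$-torsor, and
\[
\psi:G\times^N\bar T^\circ\longrightarrow M^\circ,\qquad(g,m)\longmapsto g*m,
\]
is an isomorphism. Consequently $\tilde\fc^\circ\to\fc^\circ$ is a $W$-torsor and, equivariantly for $Z$, the stack $[M^\circ\theta/\bar G]=[\bar T^\circ/(N/\Gamma)]$ is a gerbe over $\fc^\circ$ with band $\tilde\fc^\circ\times^WA$.
\end{prop}

\begin{proof}
Suppose that $n\in N$ fixes $m\in\bar T^\circ$. The class of $n$ in $W$ fixes the covectors $\partial\chi_i$ at the image of $m$ in $\tilde\fc$. These form a basis by \eqref{eq:jacobian}, so $n\in T$. Since $\delta(m)\neq0$, some $e_{w\varpi}=\prod_je_{w\omega_j}$ is non-zero at $m$. Hence all the characters $w\omega_j$ kill $n\theta(n)^{-1}$, that is, $n\in T^\theta$. The reductive group $N/T^\theta$ thus acts on the affine variety $\bar T^\circ$ with trivial stabilizers. Such an action is a torsor over its quotient \cite[III.1]{Luna}, and the quotient is $\fc^\circ$ by Lemma \ref{lem:chevalley}.

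It follows that $Y=G\times^N\bar T^\circ$ is an irreducible affine variety whose fibres over $\fc^\circ$ are copies of $G/T^\theta$. If $t\in T$ and $\Disc(t)\neq0$, then $G_t=T^\theta$ by \eqref{eq:disc} and Lemma \ref{lem:slice}. The same lemma then shows that the fibre of $\chi$ through $t$ is $G/T^\theta$. Translating by $Z$, we see that $\psi$ is bijective over $G_+^\circ$. In particular, it is birational.

Next suppose that $gm_0=m_0\theta(g)$. Comparing images in each $V_\lambda$ gives $g\in B$. Comparing kernels shows that $\theta(g)$, and hence $g$, lies in the opposite Borel subgroup. So $g\in T$, and then $g\in T^\theta$ by the first paragraph. Thus $\psi^{-1}(m_0)$ is one point. By Zariski's main theorem, the image of $\psi$ contains a neighbourhood of $m_0$. The boundary divisors $\{b_j=0\}$ are irreducible and all pass through $m_0$. Therefore the image contains the generic point of every prime divisor of $M^\circ$.

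Finally, regard $f\in\C[Y]$ as a rational function on $M^\circ$. If it had a pole along a prime divisor, then $1/f$ would vanish at the generic point of that divisor, and so at a point of $Y$. This is impossible. Since $M^\circ$ is normal, $f$ is regular on it. Hence $\C[Y]=\C[M^\circ]$.
\end{proof}

Explicitly, over the image in $\tilde\fc^\circ$ of a point $m\in\bar T^\circ$, the element $\phi\in A$ acts on $g*m$ as the automorphism $g\phi g^{-1}$.

\section{Multiplicative Hitchin fibrations}\label{sec:fibrations}

\subsection{Construction}\label{sec:construction}
A \emph{pole datum} is a $Z$-torsor $L$ on $C$ with non-zero sections $b_j\in H^0(C,\gamma_j(L))$. The zeros of the $b_j$ are the \emph{poles}. The datum defines a map $C\to[\bbA^r/Z]$. Let $\cM$ and $\cA$ be the stacks of lifts of this map to $[M\theta/(\bar G\times Z)]$ and to $[\fc/Z]$, respectively. The \emph{multiplicative Hitchin fibration} of $(\bar G,\theta)$ is the induced morphism
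\[
h:\cM\longrightarrow\cA=\bigoplus_{i=1}^\ell H^0(C,L_i),\qquad L_i=\varpi_i(L).
\]

In \cite{Gallego} one may use any very flat monoid $M'$ with derived group $G$. This gives no further fibrations. Indeed, let $\bbA_{M'}$ be its abelianization and $Z'$ the connected centre of its unit group. By \cite{Vinberg}, $M'=M\times_{\bbA^r}\bbA_{M'}$, compatibly with a homomorphism $Z'\to Z$. So a map $C\to[\bbA_{M'}/Z']$ and its composite with the map to $[\bbA^r/Z]$ define the same $h$.

Recall that $a\in\cA^\sharp$ means that the section $a^*\Disc$ has only simple zeros and does not vanish at the poles. This is an open condition.

\begin{lemma}\label{lem:ample}
If $\deg L_i\geq2g_C$ for all $i$, then $\cA^\sharp$ is non-empty.
\end{lemma}

\begin{proof}
The $L_i$ are globally generated, so the evaluation map from $\cA\times C$ to the total space of $\bigoplus L_i$ is smooth and surjective. The set of $b\in\bbA^r$ over which $\Disc$ does not vanish identically is open and $Z$-stable, and it contains $0=b(m_0)$. So it is all of $\bbA^r$, and for general $a$ the section $a^*\Disc$ is non-zero at each pole.

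The divisor of $\delta$ on $T_\theta$ is reduced, and $T_\theta\to\fc_1$ ramifies along it by \eqref{eq:jacobian}. Hence the divisor of $\Disc=\delta^2$ on $\fc_1$ is reduced. Away from the poles, the universal discriminant is then a reduced divisor on $\cA\times C$. Its general fibre over $\cA$ is reduced because we are in characteristic $0$.
\end{proof}

\subsection{Cameral description}
The \emph{cameral curve} $\tilde C_a\to C$ is the pullback by $a$ of $[\tilde\fc/Z]\to[\fc/Z]$. Away from the poles, the $t^{\beta_\xi}$ are functions on it. We call the equation $t^{\beta_\xi}=\varepsilon_\xi$ the \emph{wall} of $\pm\xi$.

\begin{prop}\label{prop:fibre}
Let $a\in\cA^\sharp(\C)$. The curve $\tilde C_a$ is smooth, and each ramification point lies on the wall of exactly one pair $\pm\xi$. The pairs $(\alpha_\xi,\alpha_\xi^\vee)$ form a marking of $\tilde C_a\to C$. If $J$ is the associated group scheme, then $h^{-1}(a)$ is a non-empty torsor under $\cP_a=\Bun_{J/C}$.
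\end{prop}

\begin{proof}
Let $\cX\to C$ be the pullback by $a$ of $[M\theta/(\bar G\times Z)]\to[\fc/Z]$. Its stack of sections is $h^{-1}(a)$. Where $a^*\Disc\neq0$, and in particular at the poles, Proposition \ref{prop:rs} shows that $\tilde C_a$ is unramified and that $\cX$ is a $J$-gerbe.

Let $x$ be a zero of $a^*\Disc$. We work over $\cO_x$ and trivialize $L$ so that $b=(1,\dots,1)$. Then $a$ takes values in $\fc_1$. Let $y\in T_\theta$ lie over $a(x)$, and lift it to $t\in T$. By Lemma \ref{lem:slice}, $a$ lifts to a map to $G_t\git G_t$ sending $x$ to the class of $1$, and $\cX$ is the pullback of $[G_t/\bar G_t]$. The map $T^\theta\to T_\theta$ induced by $k\mapsto kt$ is \'etale. So, near $y$, the curve $\tilde C_a$ is the pullback of $T^\theta\to G_t\git G_t$ near $1$.

\emph{Reduction to rank one.} Let $n\geq2$ be the number of roots of $G_t$. In exponential coordinates on $T^\theta$, the completed local ring of $G_t\git G_t$ is a power series ring in homogeneous invariants, whose degrees $d_i$ satisfy $n=2\sum(d_i-1)$. By \eqref{eq:disc}, $\Disc$ is a unit times the product of the roots, which is homogeneous of degree $n$. Since $a^*\Disc$ has a simple zero, this product is not in the square of the maximal ideal. Hence $n=d_i$ for some $i$. Then $n\geq2(n-1)$, so $n=2$. Thus $y$ lies on a single wall, and $G_t$ has roots $\pm\alpha=\pm\alpha_\xi$.

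\emph{The local model.} There is a central isogeny $\SL_2\times A'\to G_t$, with $A'$ a torus. Its kernel acts freely near the class of $1$ in the adjoint quotient. We may therefore replace the variety $G_t$ by $\SL_2\times A'$, keeping the acting group $\bar G_t$. Now $\Disc$ is a unit times $\tr-2$. Hence, for some uniformizer $\sigma$ of $\cO_x$,
\[
\cX=[X/\bar G_t],\qquad X=\{k\in\SL_2:\tr k=2+\sigma\},
\]
and $\tilde C_a$ is given near $y$ by $q+q^{-1}=2+\sigma$. This curve is smooth, with uniformizer $q-1$ and ramification index $2$. A representative in $G_t$ of the reflection in $\alpha$ normalizes $T^\theta$, hence $T$, and it fixes $t$. So it defines an element of $W$, which generates the stabilizer of $y$. We have obtained the marking.

The differential of the trace vanishes at $1\in\SL_2$. Since $\sigma$ is a uniformizer, no section of $X$ passes through this point, even after extending the ground field. We may thus delete the point without changing the stack of sections of $\cX$. What remains of $X$ is smooth over $\cO_x$, and each of its geometric fibres is one conjugacy class. So $\cX$ becomes a gerbe. Its automorphism groups are smooth and affine, and they are commutative because they are so generically. Let $I$ be its band.

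\emph{The band.} We know that $I=J$ over $K_x$. A smooth affine group scheme over the strictly henselian ring $\cO_x$ is determined by its generic fibre and its $\cO_x$-points \cite[1.7]{BT}. So we must show that $I(\cO_x)=J(\cO_x)$. Whether a $K_x$-point of $I$ is integral can be tested over the henselian local ring $\cO_y$ of $\tilde C_a$, with any object of the gerbe. Let $u$ be the upper triangular root subgroup, and take the object
\[
\begin{pmatrix}q&1\\0&q^{-1}\end{pmatrix}=u(c)\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix}u(-c),\qquad c=\frac1{q^{-1}-q}.
\]
An element $\phi\in J(K_x)$, regarded as a rational map to $A$ near $y$, acts on this object by
\[
u(c)\,\phi\,u(-c)=u\bigl(c(1-\alpha(\phi))\bigr)\,\phi.
\]
Since $c$ has a simple pole, this is integral if and only if $\phi$ is regular at $y$ and $\alpha(\phi(y))=1$. That is the definition of $J(\cO_x)$.

We have shown that $h^{-1}(a)$ is the stack of sections of a $J$-gerbe on $C$. The gerbe has a section because $H^2(C,J)=0$ (Lemma \ref{lem:div}), and any section identifies $h^{-1}(a)$ with $\Bun_{J/C}$.
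\end{proof}

By Proposition \ref{prop:fibre} and Theorem \ref{thm:abelian}, two fibrations are dual as soon as their cameral curves are dual marked covers. It remains to compare the marks.

\subsection{Duality in the simply-laced case}\label{sec:one}
Take $\theta=\mathrm{id}$ and $G$ simply-laced, so that $\bar G$ is an arbitrary simply-laced semisimple group, with maximal torus $A$. The map $\gamma\mapsto\gamma^\vee$ is a $W$-equivariant isomorphism of root systems. It exhibits $\bar G^\vee$ as another central quotient of $G$, with maximal torus $A^\vee$. The two fibrations have the same base and the same cameral curves. A point on the wall $t^\gamma=1$ is marked by $(\gamma,\gamma^\vee)$ for $\bar G$ and by $(\gamma^\vee,\gamma)$ for $\bar G^\vee$. This proves Theorem \ref{thm:one}.

\subsection{Duality: twisted and untwisted}\label{sec:two}
Let $G$ be simply-laced with no factor of type $\sfA_{2n}$, and take $\Gamma=1$. All the signs $\varepsilon_\xi$ are $1$, and the roots in each orbit $\xi$ are pairwise orthogonal. By Lemma \ref{lem:slice} with $t=1$, the group $H=G^\theta$ has maximal torus $A$ and roots $\alpha_\xi$. Identify the coroots of $G$ with its roots. Then $\alpha_\xi^\vee=\beta_\xi$, and $X_*(A)$ is the root lattice of $G_\theta$. Thus $H^\vee$ is the adjoint group of $G_\theta$, and its root $\beta_\xi=\alpha_\xi^\vee$ has coroot $\alpha_\xi$.

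The pole datum for $H^\vee$ consists of the image of $L$ under $T\to T_\theta$ and the products of the $b_j$ over the $\theta$-orbits of simple roots. This is the datum given by the monoid $M_\theta$ of \cite{Gallego}. The bases $e_\mu$ show that the cameral cover of $(G,\theta)$ is the base change of that of $(G_\theta,\mathrm{id})$ along the product map $\bbA^r\to\bbA^\ell$, with the same $\chi_i$ and the same discriminant. Hence the two fibrations have the same $\cA$, the same $\cA^\sharp$ and the same cameral curves. A point on the wall $t^{\beta_\xi}=1$ is marked by $(\alpha_\xi,\alpha_\xi^\vee)$ for $(G,\theta)$ and by $(\alpha_\xi^\vee,\alpha_\xi)$ for $H^\vee$. This proves Theorem \ref{thm:two}.

\subsection{Duality in the case \texorpdfstring{$\sfA^{(2)}_{2\ell}$}{A2l}}\label{sec:three}
Let $G=\SL_{2\ell+1}$ and $\Gamma=1$, and write $i'=2\ell+2-i$. The torus $T_\theta$ has coordinates $\zeta_i=t_i/t_{i'}$, for $1\leq i\leq\ell$, and
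\[
A=\{\diag(x_1,\dots,x_\ell,1,x_\ell^{-1},\dots,x_1^{-1})\}.
\]
The group $W$ acts by signed permutations. We can therefore identify both $X^*(A)$ and $X_*(A)$ equivariantly with $\Z^\ell$, so that $A^\vee=A$. Let $v_1,\dots,v_\ell$ be the standard basis. The involution $\theta$ sends the root in matrix position $(i,j)$ to the root in position $(j',i')$. The walls and their marks are as follows, where $i,j\leq\ell$ and $i\neq j$.
\begin{center}
\begin{tabular}{@{}cccc@{}}
\toprule
Orbit $\xi$ of & Wall & $\alpha_\xi$ & $\alpha_\xi^\vee$\\
\midrule
$(i,j)$ & $\zeta_i\zeta_j^{-1}=1$ & $v_i-v_j$ & $v_i-v_j$\\
$(i,j')$ & $\zeta_i\zeta_j=1$ & $v_i+v_j$ & $v_i+v_j$\\
$(i,\ell+1)$ & $\zeta_i=1$ & $v_i$ & $2v_i$\\
$(i,i')$ & $\zeta_i=-1$ & $2v_i$ & $v_i$\\
\bottomrule
\end{tabular}
\end{center}

The standard automorphism has the form $\vartheta=\Ad_R\circ\theta$ with $R\in T$, and its fixed group $G_R$ is $\Sp_{2\ell}$. One may take the element $R\in A$ with all $x_i=-\sqrt{-1}$. For any choice, Lemma \ref{lem:slice} and the table show that $\zeta_i(R)=-1$ for all $i$. Translation by $R$ is thus an involution $\kappa$ of $\tilde\fc$ which commutes with $W$ and $Z$ and fixes $b$ and $\Disc$. It acts on $\cA$ by $a_i\mapsto(-1)^ia_i$ and preserves $\cA^\sharp$.

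The map $m\mapsto mR$ turns $\vartheta$-twisted conjugation on $M$ into $\theta$-twisted conjugation. Hence restriction to $\bar T$ also identifies $M\vartheta\git G$ with $\tilde\fc/W$, and this is how the two Hitchin bases are matched. Under this identification $m\mapsto mR$ induces $\kappa$, so
\[
h_\vartheta^{-1}(a)\cong h_\theta^{-1}(\kappa a).
\]
The isomorphism $\kappa:\tilde C_a\to\tilde C_{\kappa a}$ changes each $\zeta_i$ into $-\zeta_i$. It preserves the first two rows of the table and interchanges the last two. In every row, this has the effect of interchanging $\alpha_\xi$ and $\alpha_\xi^\vee$. So $\tilde C_a$ and $\tilde C_{\kappa a}$ are dual marked covers. This proves Theorem \ref{thm:three}.

\end{document}
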